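# A short proof of the Feynman–Kac formula for the Stratonovich Anderson equation with a Lévy generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ generate a symmetric Lévy process, and let $\dot W$ be a Gaussian noise with covariance $|r-s|^{-\beta}\gamma(y-z)$. J. Song proved that, under a spectral condition, the Feynman–Kac functional is a mild Stratonovich solution of $\partial_tu=\mathcal Lu+u\dot W$. We give a short, self-contained proof under the same condition. It uses one moment estimate, Wick's formula and bounded convergence, and no Malliavin calculus. We also recover the exponential integrability of the Hamiltonian, the necessity of the condition for it, and the formula for the moments of the solution.

## 1. The theorem

Let $X$ be a symmetric Lévy process in $\mathbb R^d$ with $X_0=0$, transition densities $q_t$ and semigroup $Q_t$. Write $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$, so that $\Psi\ge0$.

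Let $0<\beta<1$, and let $\gamma\ge0$ be a symmetric, locally integrable, nonnegative-definite function. Its spectral measure $\mu$ is symmetric and tempered. We normalize it by $\int\gamma\varphi\,dy=\int\hat\varphi\,d\mu$ for Schwartz functions $\varphi$. Let $W$ be a centered Gaussian noise, independent of $X$, with
$$
\mathbb E[W(\varphi)W(\psi)]=\int_{\mathbb R_+^2\times\mathbb R^{2d}}\varphi(r,y)\psi(s,z)\,|r-s|^{-\beta}\gamma(y-z)\,dr\,ds\,dy\,dz .
$$
Let $\mathcal F_t$ be the completed $\sigma$-field of the noise up to time $t$. We write $\mathbb E^X$ and $\mathbb E^W$ for the partial expectations, and $\|\cdot\|_m$ for the $L^m$ norm on the product space.

Fix a symmetric probability density $p\in C_c^\infty(\mathbb R^d)$ and put $p_\varepsilon=\varepsilon^{-d}p(\cdot/\varepsilon)$. For $a=(\varepsilon,\delta)\in(0,\infty)^2$, the mollified noise is the continuous version (see §3.1) of
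$$
\dot W^a(s,y)=W(\phi^a_{s,y}),\qquad \phi^a_{s,y}(r,z)=\delta^{-1}\mathbf 1_{[(s-\delta)^+,\,s]}(r)\,p_\varepsilon(y-z).
$$
For a measurable random field $v$, put
$$
I^a_{t,x}(v)=\int_0^t\!\int_{\mathbb R^d}q_{t-s}(x-y)\,v(s,y)\,\dot W^a(s,y)\,dy\,ds .
$$
Following [11, Definitions 4.4 and 4.5], an adapted field $u$ is a *mild Stratonovich solution* with initial value $u_0$ if, for every $(t,x)$, the function $q_{t-s}(x-y)u(s,y)$ is a.s. integrable on $[0,t]\times\mathbb R^d$ and
$$
I^a_{t,x}(u)\longrightarrow u(t,x)-Q_tu_0(x)\quad\text{in probability as }a\to0. \tag{1}
$$

Define the Hamiltonian and the mollified exponent by
$$
H_t=\int_0^t\!\int_0^t|r-s|^{-\beta}\gamma(X_r-X_s)\,dr\,ds,\qquad V^a_{t,x}=\int_0^t\dot W^a(t-s,x+X_s)\,ds .
$$

**Theorem** (Song [11, Theorems 3.3 and 4.6]). *Let $u_0$ be bounded and Borel, and assume*
$$
\int_{\mathbb R^d}\frac{\mu(d\xi)}{1+\Psi(\xi)^{1-\beta}}<\infty. \tag{I}
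$$

*(a) $\mathbb Ee^{\lambda H_t}<\infty$ for all $\lambda,t>0$.*

*(b) As $a\to0$, $V^a_{t,x}$ converges in $L^2$ to a limit $V_{t,x}$. The field*
$$
u(t,x)=\mathbb E^X\big[u_0(x+X_t)\,e^{V_{t,x}}\big] \tag{2}
$$
*is well defined, and each of its moments is bounded on $[0,T]\times\mathbb R^d$ for every $T$. It is a mild Stratonovich solution, and (1) holds in $L^2$.*

Since $W$ is a linear isometry, $V^a_{t,x}=W\big(\int_0^t\phi^a_{t-s,x+X_s}\,ds\big)$. This is the approximation used in [11]. Hence $V_{t,x}$ is the variable written there as $\int_0^t\int_{\mathbb R^d}\delta_0(X^x_{t-r}-y)\,W(dr,dy)$.

## 2. Earlier proofs and what is new

**Earlier proofs.** Hu, Nualart and Song [7] established the formula for Brownian motion and fractional noise. It was extended to stable processes in [4], and to general Gaussian noises with Brownian motion in [6]. Song's proof [11] of the theorem above has four parts:

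1. A construction of $V_{t,x}$ (Theorem 4.1).
2. A bound on $\mathbb EH_t^n$, obtained by sorting the interlacings of $2n$ time variables and expanding into high and low frequencies (Theorem 3.3 and Proposition 3.5).
3. A second-order Malliavin integration by parts, used to pass to the limit in the regularized equation.
4. A separate moment estimate, with its own case analysis, for the resulting trace terms (Lemma 4.8).

The simplest later treatments I know are the following. X. Chen [1] treats Brownian motion and obtains exponential integrability by subadditivity. Song, Wang and Yuan [12], building on Rang, Song and Wang [10], treat a class of Feller processes. They replace the frequency expansion by an exponential weight in time. They still sort the $2n$ time variables, construct the exponent separately, and work with the regularized equation in the framework of Malliavin calculus.

**What is new.** The contribution is the proof, which makes two simplifications.

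- Minkowski's inequality reduces the double integral $H_t$ to a single time integral before any moment is computed. No interlacings occur.
- We expand the exponential along the path of $X$, before taking $\mathbb E^X$. The second moments of the terms are integrals of bounded multipliers against finite positive measures. Bounded convergence then gives a single double limit, (10) below. On the diagonal, this limit constructs $u$. Off the diagonal, it is the mild equation.

Parts 3 and 4 of the original proof disappear, and the convergence in part 1 is the case $n=1$ of Lemma 2. The classical Feynman–Kac theorem is not used either.

**Borrowed ideas.** Averaging over the initial time of a double integral is familiar from work on the polaron; see, for example, [5]. The moment computation for a single time integral is that of Kac and Khas'minskii [9], and the exponential weight is used as in [12]. Positivity of the characteristic function is used for uniform moment bounds in [11]. The bound in (4) is [7, Lemma A.3], reproved below. Stratonovich expansions appear in [10], and are combined with Wick's formula for wave equations in [2, 3]. I owe the idea of mollifying each noise factor separately to [3].

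Beyond standard measure theory and Kolmogorov's continuity criterion, we use only **Wick's formula** [8, Theorem 1.28]: for a centered Gaussian vector $(G_1,\dots,G_{2n})$,
$$
\mathbb E[G_1\cdots G_{2n}]=\sum_\pi\prod_{(j,k)\in\pi}\mathbb E[G_jG_k].
$$
Here $\pi$ runs over the $(2n-1)!!$ *pairings*, that is, the partitions of $\{1,\dots,2n\}$ into pairs $(j,k)$ with $j<k$.

## 3. Proof of the theorem

### 3.1. The mollified noise

For $a=(\varepsilon,\delta)$ and $a'=(\varepsilon',\delta')$, the definitions give
$$
\mathbb E\big[\dot W^a(r,y)\dot W^{a'}(s,z)\big]=\rho_{\delta\delta'}(r,s)\int e^{i\xi\cdot(y-z)}\,\hat p(\varepsilon\xi)\,\hat p(\varepsilon'\xi)\,\mu(d\xi), \tag{3}
$$
where
$$
\rho_{\delta\delta'}(r,s)=\frac1{\delta\delta'}\int_{(r-\delta)^+}^r\int_{(s-\delta')^+}^s|v-w|^{-\beta}\,dw\,dv .
$$
The function $\hat p$ is real and rapidly decreasing, with $|\hat p|\le\hat p(0)=1$. For fixed $a=a'$, the covariance (3) is bounded and Lipschitz. So $\dot W^a$ has bounded variance and a continuous version.

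Put $c=4/(1-\beta)$ and $K=c^2$. For distinct $r,s>0$,
$$
0\le\rho_{\delta\delta'}(r,s)\le K|r-s|^{-\beta},\qquad \lim_{\delta,\delta'\to0}\rho_{\delta\delta'}(r,s)=|r-s|^{-\beta}. \tag{4}
$$
The limit follows from continuity. For the bound, apply twice the fact that the average of $|\cdot|^{-\beta}$ over an interval containing $z\neq0$ is at most $c|z|^{-\beta}$. To check this fact, let $\ell$ be the length of the interval. If $\ell\le|z|/2$, the integrand is at most $(|z|/2)^{-\beta}$. Otherwise the average is at most the average over $[-\ell/2,\ell/2]$, which is $(\ell/2)^{-\beta}/(1-\beta)\le c|z|^{-\beta}$.

### 3.2. The moment estimate

Fix $t>0$. For a pairing $\pi$ of $\{1,\dots,2n\}$, define a measure on $[0,t]^{2n}\times(\mathbb R^d)^n$ by
$$
\nu_\pi(ds\,d\xi)=\mathbb E\Big[\prod_{(j,k)\in\pi}e^{i\xi_{jk}\cdot(X_{s_j}-X_{s_k})}\Big]\prod_{(j,k)\in\pi}|s_j-s_k|^{-\beta}\,ds_j\,ds_k\,\mu(d\xi_{jk}).
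$$
This measure is **positive**: by independence of increments, the expectation is a product of numbers of the form $e^{-\tau\Psi(\eta)}$. Its total mass $M_n$ does not depend on $\pi$ and is nondecreasing in $t$.

For $w>0$ and $\theta\ge1$, put
$$
h(w)=\int e^{-w\Psi}\,d\mu,\qquad
\kappa(\theta)=\int_0^\infty e^{-\theta w}w^{-\beta}h(w)\,dw=\Gamma(1-\beta)\int\frac{d\mu}{(\theta+\Psi)^{1-\beta}} .
$$
By (I) and dominated convergence, $\kappa(\theta)$ is finite and tends to $0$ as $\theta\to\infty$.

**Lemma 1.** *For all $n\ge1$ and $\theta\ge1$,*
$$
\mathbb EH_t^n\le M_n\le n!\,e^{\theta t}\,\big(2t\kappa(\theta)\big)^n .
$$

*Proof.* Let $\gamma_\varepsilon=\gamma*p_\varepsilon*p_\varepsilon\ge0$. Since $\gamma_\varepsilon(y)=\int e^{i\xi\cdot y}\hat p(\varepsilon\xi)^2\mu(d\xi)$, we have
$$
\mathbb E\gamma_\varepsilon(y+X_w)\le h(w)\qquad\text{for all }y\in\mathbb R^d. \tag{5}
$$
Let $H_{t,\varepsilon}$ be $H_t$ with $\gamma_\varepsilon$ in place of $\gamma$. Then
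$$
H_{t,\varepsilon}\le2\int_0^tA_s\,ds,\qquad\text{where}\quad A_s=\int_0^tv^{-\beta}\gamma_\varepsilon(X_{s+v}-X_s)\,dv .
$$
All the $A_s$ have the same law, so Minkowski's inequality gives $\mathbb EH_{t,\varepsilon}^n\le(2t)^n\,\mathbb EA_0^n$.

For $0=v_0<v_1<\dots<v_n<t$, put $w_j=v_j-v_{j-1}$. Condition successively at times $v_{n-1},\dots,v_1$, and use (5) and $v_j\ge w_j$. This gives
$$
\begin{aligned}
\mathbb EA_0^n&=n!\int_{0<v_1<\dots<v_n<t}\mathbb E\prod_{j=1}^n v_j^{-\beta}\gamma_\varepsilon(X_{v_j})\,dv\\
&\le n!\int_{(0,\infty)^n}\mathbf 1_{\{\sum w_j<t\}}\prod_{j=1}^n w_j^{-\beta}h(w_j)\,dw
\;\le\; n!\,e^{\theta t}\kappa(\theta)^n,
\end{aligned}
$$
where we bounded the indicator by $e^{\theta(t-\sum w_j)}$. Inserting the Fourier formula for $\gamma_\varepsilon$, we obtain
$$
\int\prod_{(j,k)\in\pi}\hat p(\varepsilon\xi_{jk})^2\,d\nu_\pi=\mathbb EH_{t,\varepsilon}^n\le n!\,e^{\theta t}\big(2t\kappa(\theta)\big)^n .
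$$
Let $\varepsilon\to0$. Fatou's lemma gives the bound on $M_n$. Also, $\gamma_\varepsilon\to\gamma$ almost everywhere, and $X_r-X_s$ has a density for $r\ne s$. So Fatou's lemma also gives $\mathbb EH_t^n\le\liminf\mathbb EH_{t,\varepsilon}^n\le M_n$. ∎

**Proof of (a).** Choose $\theta$ with $2\lambda t\kappa(\theta)<1$ and sum over $n$:
$$
\mathbb Ee^{\lambda H_t}\le\frac{e^{\theta t}}{1-2\lambda t\kappa(\theta)}<\infty. \qquad ∎
$$

### 3.3. Iterated integrals along the path

Fix $(t,x)$ and put $\zeta^a_s=\dot W^a(t-s,x+X_s)$. This function of $s\in[0,t]$ is a.s. bounded, because $\dot W^a$ is continuous and $X$ is càdlàg. Let $\Delta=\{0<s_1<\dots<s_n<t\}$, and define
$$
J_n(a_1,\dots,a_n)=\int_{\Delta}\zeta^{a_1}_{s_1}\cdots\zeta^{a_n}_{s_n}\,ds,\qquad c_n=\Big(\frac{(2K)^nM_n}{n!}\Big)^{1/2}.
$$
Since $\kappa(\theta)$ can be made arbitrarily small, Lemma 1 gives
$$
\sum_{n\ge1}\lambda^nc_n<\infty\qquad\text{for every }\lambda>0. \tag{6}
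$$

**Lemma 2.** *We have $\|J_n(a_1,\dots,a_n)\|_2\le c_n$, and $J_n(a_1,\dots,a_n)$ converges in $L^2$ as $(a_1,\dots,a_n)\to0$.*

*Proof.* Given $X$, the variables $\zeta^a_s$ are jointly Gaussian and centered. By (3), for distinct $r,s\in(0,t)$,
$$
\mathbb E^W[\zeta^a_r\zeta^{a'}_s]=|r-s|^{-\beta}\int\chi_{aa'}(r,s,\xi)\,e^{i\xi\cdot(X_r-X_s)}\mu(d\xi),
$$
where
$$
\chi_{aa'}(r,s,\xi)=|r-s|^\beta\rho_{\delta\delta'}(t-r,t-s)\,\hat p(\varepsilon\xi)\,\hat p(\varepsilon'\xi).
$$
By (4), $|\chi_{aa'}|\le K$, and $\chi_{aa'}\to1$ pointwise as $a,a'\to0$.

Apply Wick's formula and then take $\mathbb E^X$. The factors $\hat p$ make the integrals absolutely convergent, so
$$
\mathbb E\big[J_n(a_1,\dots,a_n)\,J_n(a_{n+1},\dots,a_{2n})\big]
=\sum_\pi\int\mathbf 1_{\Delta\times\Delta}(s)\prod_{(j,k)\in\pi}\chi_{a_ja_k}(s_j,s_k,\xi_{jk})\,d\nu_\pi . \tag{7}
$$
The measures $\nu_\pi$ are finite by Lemma 1. By bounded convergence, (7) has a finite limit as $(a_1,\dots,a_{2n})\to0$. Expanding the square of a difference shows that $J_n$ is Cauchy in $L^2$.

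For the bound, let $\sigma$ be the sum over $\pi$ of the marginals of $\nu_\pi$ on $[0,t]^{2n}$. It has mass $(2n-1)!!\,M_n$. It is invariant under permutations of the coordinates, since these permute the pairings and $\mu$ is symmetric. The cube contains $(n!)^2$ disjoint permuted copies of $\Delta\times\Delta$. Hence (7) is at most
$$
K^n\sigma(\Delta\times\Delta)\le K^n\frac{(2n-1)!!\,M_n}{(n!)^2}\le c_n^2,
$$
because $(2n-1)!!\le2^nn!$. ∎

### 3.4. Proof of (b)

**The field $u$.** Write $V^b=V^b_{t,x}$. By Lemma 2, $V^b=J_1(b)$ converges in $L^2$ to a limit $V=V_{t,x}$. Since $J_n(b,\dots,b)=(V^b)^n/n!$, the lemma also gives
$$
\|e^{\lambda V^b}\|_2\le1+\sum_{n\ge1}\lambda^nc_n\qquad(\lambda>0).
$$
By (6), this bound is finite, and it is uniform in $b$, $x$ and $t\le T$. Therefore $e^{V^b}\to e^V$ in every $L^m$, $1\le m<\infty$. Put
$$
u^b(t,x)=\mathbb E^X\big[u_0(x+X_t)e^{V^b_{t,x}}\big].
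$$
By Jensen's inequality, (2) is well defined and
$$
\|u^b(t,x)-u(t,x)\|_m\to0,\qquad\sup_{b,\ t\le T,\ x}\|u^b(t,x)\|_m<\infty. \tag{8}
$$
The fields $u^b$ are adapted and jointly measurable. Their pointwise limit in probability, $u$, is therefore adapted and has a jointly measurable version, which we use. By (8), $u$ has the stated moment bounds. In particular, $q_{t-s}(x-y)u(s,y)$ is a.s. integrable on $[0,t]\times\mathbb R^d$.

**The double limit.** Expanding the exponential path by path gives
$$
S(a,b):=\int_0^t\zeta^a_s\exp\Big(\int_s^t\zeta^b_r\,dr\Big)ds=\sum_{n\ge1}J_n(a,b,\dots,b). \tag{9}
$$
By Lemma 2 and (6), each term converges in $L^2$ as $(a,b)\to0$, and the series converges in $L^2$ uniformly in $(a,b)$. So $S(a,b)$ has an $L^2$ limit. We can identify it on the diagonal, where $S(b,b)=e^{V^b}-1$. Thus
$$
S(a,b)\longrightarrow e^V-1\quad\text{in }L^2\text{ as }(a,b)\to0. \tag{10}
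$$

**The mild equation.** With $W$ fixed, the Markov property of $X$ gives
$$
\mathbb E^X\Big[u_0(x+X_t)\exp\Big(\int_s^t\zeta^b_r\,dr\Big)\,\Big|\,X_s\Big]=u^b(t-s,x+X_s).
$$
Multiply by $\zeta^a_s$, take $\mathbb E^X$, and integrate in $s$. After the substitution $s\mapsto t-s$, we get
$$
\mathbb E^X\big[u_0(x+X_t)\,S(a,b)\big]=I^a_{t,x}(u^b).
$$
Fubini's theorem applies because, for fixed $a,b$ and given $X$, both $\zeta^a_s$ and $\int_s^t\zeta^b_r\,dr$ are centered Gaussian with variances bounded by a constant.

On the other hand, $\mathbb E^X[u_0(x+X_t)(e^V-1)]=u(t,x)-Q_tu_0(x)$. Subtracting,
$$
\big\|I^a_{t,x}(u^b)-u(t,x)+Q_tu_0(x)\big\|_2\le\|u_0\|_\infty\,\big\|S(a,b)-(e^V-1)\big\|_2 . \tag{11}
$$
Fix $a$ and let $b\to0$. By the Cauchy–Schwarz inequality, (8) and dominated convergence,
$$
\big\|I^a_{t,x}(u^b)-I^a_{t,x}(u)\big\|_1\le\sup_{s,y}\|\dot W^a(s,y)\|_2\int_0^t\!\int q_{t-s}(x-y)\,\|u^b(s,y)-u(s,y)\|_2\,dy\,ds\to0 .
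$$
Fatou's lemma applied to (11) now gives
$$
\big\|I^a_{t,x}(u)-u(t,x)+Q_tu_0(x)\big\|_2\le\|u_0\|_\infty\limsup_{b\to0}\big\|S(a,b)-(e^V-1)\big\|_2 .
$$
By (10), the right side tends to $0$ as $a\to0$. This proves (1) in $L^2$ and completes the proof of the theorem. ∎

## 4. Complements: necessity and the moment formula

This section is not needed for the theorem. It recovers the accompanying statements of [11]: Proposition 3.2, the conditional variance in Theorem 4.1, and Theorem 4.7.

**Proposition.** *(i) If $\mathbb EH_t<\infty$ for some $t>0$, then (I) holds.*

*(ii) Assume (I). Let $X^1,\dots,X^m$ be independent copies of $X$, independent of $W$, and let $V^1,\dots,V^m$ be the corresponding variables $V_{t,x}$. Given the paths, $(V^1,\dots,V^m)$ is centered Gaussian with covariances*
$$
H^{jk}=\int_0^t\!\int_0^t|r-s|^{-\beta}\gamma(X^j_r-X^k_s)\,dr\,ds .
$$
*Consequently,*
$$
\mathbb E\,u(t,x)^m=\mathbb E\Big[\prod_{j=1}^mu_0(x+X^j_t)\,\exp\Big(\frac12\sum_{j,k=1}^mH^{jk}\Big)\Big].
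$$

*Proof.* We first show, without assuming (I), that
$$
\mathbb E\gamma(X_\tau)=h(\tau)\in[0,\infty]\qquad(\tau>0). \tag{12}
$$
The inequality $\le$ follows from (5) and Fatou's lemma.

For the converse, let $f_N(y)=\min(q_{\tau/2}(y),N)\mathbf 1_{\{|y|\le N\}}$ and $F_N=f_N*f_N$. Then $F_N$ is bounded, has compact support, and is at most $q_\tau$ almost everywhere. Also $0\le\hat F_N\to e^{-\tau\Psi}$ pointwise. We have $\int\gamma_\varepsilon F_N\,dy=\int\hat p(\varepsilon\xi)^2\hat F_N\,d\mu$, and $\gamma_\varepsilon\to\gamma$ in $L^1_{\rm loc}$. So Fatou's lemma gives
$$
\int\hat F_N\,d\mu\le\int\gamma F_N\,dy\le\mathbb E\gamma(X_\tau).
$$
Letting $N\to\infty$ and using Fatou's lemma again proves (12).

(i) By (12),
$$
\mathbb EH_t=2\int\!\int_0^t(t-v)\,v^{-\beta}e^{-v\Psi(\xi)}\,dv\,\mu(d\xi).
$$
Restrict the inner integral to $v\le t/(2+2\Psi(\xi))$. It is then at least a positive constant, depending on $t$ and $\beta$, times $(1+\Psi(\xi))^{\beta-1}$. This gives (I).

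(ii) Given the paths, the approximations $V^{a,1},\dots,V^{a,m}$ are centered Gaussian with covariances
$$
H^{jk}_a=\int_0^t\!\int_0^t\rho_{\delta\delta}(t-r,t-s)\,\gamma_\varepsilon(X^j_r-X^k_s)\,dr\,ds .
$$
The difference $X^j_r-X^k_s$ has the law of $X_\tau$, where $\tau=|r-s|$ if $j=k$ and $\tau=r+s$ otherwise.

For $\tau>0$ we have $\gamma_\varepsilon(X_\tau)\to\gamma(X_\tau)$ a.s., and $\mathbb E\gamma_\varepsilon(X_\tau)\le\mathbb E\gamma(X_\tau)<\infty$ by (5), (12) and (I). By Scheffé's lemma, the convergence holds in $L^1$. Now use (4) and dominated convergence in $(r,s)$, with the integrable majorant $(K+1)|r-s|^{-\beta}h(|r-s|)$. This gives $H^{jk}_a\to H^{jk}$ in $L^1$.

Passing to the limit in the conditional characteristic functions proves the first claim. The moment formula follows by integrating out $W$ in
$$
\mathbb E\,u(t,x)^m=\mathbb E\prod_{j=1}^mu_0(x+X^j_t)\,e^{V^j}. \qquad ∎
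$$

The results of [11] on the Skorohod equation and on Hölder continuity are separate from the theorem and are not treated here.
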